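\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Hom}{\underline{\rm Hom}}
\newcommand{\Ext}{\underline{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\lead}{{\rm lead}}
\newcommand{\CM}{{\rm CM}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\OM}{{\mathcal O}_q(M_{m,n}(\Bbbk))}
\newcommand{\OG}{{\mathcal O}_q(G_{m,n}(\Bbbk))}
\newcommand{\proof}{\noindent {\it Proof.$\;$}}
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subproposition}[subtheorem]{Proposition}
\newtheorem{subdefinition}[subtheorem]{Definition}
\newtheorem{sublemma}[subtheorem]{Lemma}
\newtheorem{subremark}[subtheorem]{Remark}

\begin{document}

\title{\bf A short proof of the AS-Cohen-Macaulay property for quantum
determinantal rings and quantum grassmannians.}
\author{Claude}
\date{Autonomous unpublished manuscript}
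\maketitle

\begin{abstract}
Lenagan and Rigal proved that quantum determinantal rings, quantum
grassmannians and their quantum Schubert varieties are AS-Cohen-Macaulay,
over any field and for any non-zero parameter. We give a short proof which
uses no straightening relation and no commutation relation between quantum
minors. One computation of leading terms, made after applying the
comultiplication, shows that certain spans of standard monomials are
completely prime ideals. The theorem then follows from two exact sequences.
The determination of the AS-Gorenstein cases is recovered as well.
\end{abstract}

\noindent
{\em 2020 Mathematics subject classification:} 16T20, 16E65, 16S38, 20G42.

\medskip\noindent
{\em Key words:} Quantum minor, quantum grassmannian, quantum determinantal
ring, standard monomial, leading term, Cohen-Macaulay, Gorenstein.

\section*{Introduction.}

Fix a field $\Bbbk$, an element $q\in\Bbbk^\ast$ and integers $1\le m\le n$.
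Let $\OM$ be the algebra of $m\times n$ quantum matrices. Its maximal quantum
minors generate the quantum grassmannian $\OG$, and for $1\le t\le m$ its
$t\times t$ quantum minors generate an ideal ${\mathcal I}_t$. The factors
$\OM/{\mathcal I}_t$ are the quantum determinantal rings. Each maximal minor
$\gamma$ also defines a factor $\OG_\gamma$ of $\OG$, called a quantum
Schubert variety (see Subsection \ref{minors}).

When $q=1$, these rings are Cohen-Macaulay by classical theorems of Hochster
and Eagon, and of Hochster, Laksov and Musili. A uniform proof is provided by
algebras with a straightening law, which grew out of Hodge's standard monomial
theory; see [DEP] and [BV].

Lenagan and Rigal [LR(1); Section 4] showed that all these rings are
AS-Cohen-Macaulay for arbitrary $q$. They deduced that $\OG$ is AS-Gorenstein,
and that $\OM/{\mathcal I}_t$ is AS-Gorenstein exactly when $t=1$ or $m=n$.
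Their proof develops a theory of quantum graded algebras with a straightening
law, and then establishes the straightening and commutation relations which
that theory requires. The second step starts from the standard bases of
[GL(1)] and [KLR] and from relations of Hodges and Levasseur over
${\mathbb C}$. It reaches other fields by way of ${\mathbb Z}[q^{\pm1}]$, and
reaches matrices by dehomogenising a larger grassmannian. Kolb [Ko] applied
the same theory to minuscule flag varieties. Rigal and Zadunaisky have given
proofs by toric degeneration, which start either from a straightening law
[RZ(1)] or, when $q$ is not a root of unity, from canonical bases [RZ(2)].
Recent results of St-Pierre [SP] on flat families concern general values of
the parameter.

The purpose of this note is to prove the theorem, for all $\Bbbk$ and $q$,
without establishing any relation between minors. The point is that the span
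$P_\gamma$ of the standard monomials whose first factor is not $\ge\gamma$ is
the kernel of an algebra homomorphism, as one sees from leading terms. The
right ideal generated by $P_\gamma$ and the minor $\gamma$ is visibly an
intersection of such kernels. It is therefore two-sided, and so $\gamma$ is
normal modulo $P_\gamma$. No further information on commutation is needed.
Matrices and grassmannians are handled together, and the homological argument
needs no depth, Gelfand-Kirillov dimension or dualizing complex. About quantum
matrices we assume only the basis of ordered monomials in the generators and
the formula for the coproduct of a minor. We also use the
Robinson-Schensted-Knuth bijection, to count standard monomials.

Several ingredients are borrowed. In the commutative case, the leading terms
of the minors of a product of two generic matrices are used by Swan [Sw] and
by Bruns, R\"omer and Wiebe [BRW]. Our homomorphisms are the step-triangular
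maps of Goodearl and Lenagan [GL(2)], who also obtain spanning sets by
counting tableaux in [GL(3)]. The induction in Section 2 is a simplified form
of the one in [BV; Chapter 5] and [LR(1); Theorem 2.2.3], and the final passage
to the AS-Gorenstein property is that of [LR(1)], unchanged. Along the way we
reprove the standard basis theorems of [HZ], [GL(1)] and [KLR], and the fact
that the factors are domains ([GL(1)], [LR(2)]). Our contribution is the
observation that the leading term computation gives all of this at once and
makes the relations unnecessary.

Section 1 isolates two conditions on a graded algebra and derives the normal
elements from them. Section 2 shows that these conditions imply the
AS-Cohen-Macaulay property. They are checked for quantum matrices and quantum
grassmannians in Section 3, and the main theorems are deduced in Section 4.

\section{Algebras stratified by a lattice.}

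In the first two sections, $A$ is a noetherian connected ${\mathbb N}$-graded
$\Bbbk$-algebra and $\m=A_{\ge1}$. Ideals are two-sided unless we say
otherwise.

\subsection{The definition.}

Let $L$ be a finite distributive lattice with greatest element $\top$. Suppose
given an element $[\alpha]\in A$ for each $\alpha\in L$, where $[\top]=1$ and
the other $[\alpha]$ are homogeneous of positive degree. The {\em standard
monomials} are the products $[\alpha_1]\cdots[\alpha_r]$, indexed by the
sequences $\alpha_1\le\dots\le\alpha_r<\top$ with $r\ge0$. The {\em head} of
such a monomial is $\alpha_1$, or $\top$ if $r=0$. For $\gamma\in L$, let
$P_\gamma$ be the span of the standard monomials whose head is not $\ge\gamma$.

\begin{subdefinition}\label{strat} --
The algebra $A$ is {\em stratified by $L$} if:\\
(1) the standard monomials form a basis of $A$;\\
(2) for every $\gamma\in L$, the subspace $P_\gamma$ is an ideal and
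$A/P_\gamma$ is a domain.
\end{subdefinition}

In that case $P_\gamma$ is clearly generated by the $[\alpha]$ with
$\alpha\not\ge\gamma$. It is zero when $\gamma$ is the least element of $L$,
and $P_\top=\m$.

\subsection{Normal elements.}

For a non-empty subset $C$ of $L$, put
$P_C=\bigcap_{\varepsilon\in C}P_\varepsilon$ and
$C\vee\delta=\{\varepsilon\vee\delta \mid \varepsilon\in C\}$. Let $C(\gamma)$
be the set of {\em covers} of $\gamma$, that is, of minimal elements of
$\{\delta \mid \delta>\gamma\}$. One says that $A$ has {\em enough normal
elements} if, for every graded prime ideal $P\neq\m$, the ring $A/P$ contains
a non-zero homogeneous normal element of positive degree. This property
passes to graded factor rings.

\begin{sublemma}\label{ideals} --
Suppose that $A$ is stratified by $L$, and let $\gamma\neq\top$.\\
(i) $P_C+P_\delta=P_{C\vee\delta}$ for all non-empty $C\subseteq L$ and all
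$\delta\in L$.\\
(ii) $P_\gamma+[\gamma]A=P_{C(\gamma)}$.\\
(iii) The image $x$ of $[\gamma]$ in $B=A/P_\gamma$ is non-zero, and $xB=Bx$.\\
(iv) $A$ has enough normal elements.
\end{sublemma}

\proof By (1), the ideal $P_C$ is spanned by the standard monomials whose head
is not $\ge\varepsilon$ for any $\varepsilon\in C$.

(i) Both sides are spanned by standard monomials. On each side, those omitted
are the ones whose head is $\ge\delta$ and is $\ge\varepsilon$ for some
$\varepsilon\in C$.

(ii) The ideal $P_{C(\gamma)}$ is spanned by the standard monomials whose head
is not $>\gamma$. These are the ones in $P_\gamma$ and the ones with head
$\gamma$, which gives both inclusions.

(iii) We have $x\neq0$ by (1). By (ii), $xB$ is a two-sided ideal, so
$Bx\subseteq xB$. Since $B$ is a domain, $Bx$ and $xB$ have the same finite
dimension in each degree. Hence they are equal.

(iv) Given a graded prime $P\neq\m$, choose $\gamma$ maximal such that
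$P_\gamma\subseteq P$. Then $\gamma\neq\top$. If $[\gamma]$ were in $P$, then
by (ii) the prime $P$ would contain $P_\delta$ for some cover $\delta$ of
$\gamma$. So the image of $[\gamma]$ in $A/P$ is non-zero, and it is normal by
(iii). \qed

\section{Local cohomology of stratified algebras.}

\subsection{Two standard lemmas.}

For a graded left $A$-module $M$, let $\Gamma_\m(M)$ be the set of elements
killed by some $A_{\ge p}$. The right derived functors of $\Gamma_\m$ are
\[
H^i_\m(M)=\varinjlim_p\,\Ext^i_A(A/A_{\ge p},M).
\]
Let us say that $M$ {\em satisfies} $\CM(d)$ if $H^i_\m(M)=0$ for all
$i\neq d$, and likewise for right modules. The algebra $A$ is
{\em AS-Cohen-Macaulay} [JZ] if, for some $d$, it satisfies $\CM(d)$ both as a
left and as a right module over itself.

The next two lemmas are well known (for the first, see [AZ; Theorem 8.3]). We
include direct proofs.

\begin{sublemma}\label{change} --
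Let $B$ be a non-zero graded factor ring of $A$. A graded left $B$-module has
the same local cohomology over $A$ as over $B$.
\end{sublemma}

\proof The two torsion functors agree on $B$-modules. So it is enough to show
that $H^i_\m(E)=0$ when $i>0$ and $E$ is injective in the category of graded
$B$-modules. For such an $E$, there are natural isomorphisms
\[
\Ext^i_A(A/A_{\ge p},E)\cong\Hom_B(W_p,E),
\quad\mbox{where}\quad W_p=\Tor_i^A(B,A/A_{\ge p}).
\]
Resolving $B$ by finitely generated free right $A$-modules shows that $W_p$ is
finite dimensional. The minimal free resolution of $A/A_{\ge p}$ shows that
$W_p$ is zero in degrees less than $p$, since $i>0$. Thus $W_{p'}\to W_p$ is
zero for $p'\gg p$, and the direct limit vanishes. \qed

\begin{sublemma}\label{section} --
Suppose that $A$ is a domain, and let $x\neq0$ be a homogeneous element of
positive degree with $xA=Ax$. If $A/xA$ satisfies $\CM(d-1)$, then $A$
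satisfies $\CM(d)$.
\end{sublemma}

\proof Define a graded automorphism $\sigma$ of $A$ by $ax=x\sigma(a)$. For a
graded module $M$, let $M'$ be $M$ with $a$ acting as $\sigma(a)$ and with
degrees raised by $\deg x$. Left multiplication by $x$ is a natural
homomorphism $M'\to M$. The functor $M\mapsto M'$ is an autoequivalence which
commutes with $\Gamma_\m$. Applying it to an injective resolution, we see that
$H^i_\m(M')=H^i_\m(M)'$, and that the induced map to $H^i_\m(M)$ is again left
multiplication by $x$. So $0\to A'\to A\to A/xA\to0$ gives an exact sequence
\[
H^{i-1}_\m(A/xA)\longrightarrow H^i_\m(A)'
\stackrel{x}{\longrightarrow}H^i_\m(A).
\]
For $i\neq d$, it follows that $x$ acts injectively on $H^i_\m(A)$. Each
element of this module is killed by a power of $x$, so the module is zero. \qed

\subsection{Stratified algebras are AS-Cohen-Macaulay.}

We use two basic properties of finite distributive lattices [St; Chapter 3].
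First, all maximal chains from $\gamma$ to $\top$ have the same length
$d(\gamma)$. Secondly, if $\delta$ and $\varepsilon$ are distinct covers of
$\gamma$, then $\delta\vee\varepsilon$ covers $\delta$.

\begin{subtheorem}\label{criterion} --
If $A$ is stratified by $L$, then $A/P_\gamma$ is AS-Cohen-Macaulay for every
$\gamma\in L$.
\end{subtheorem}

\proof By Lemma \ref{change}, we may compute local cohomology over $A$ or over
a factor ring as convenient. We prove by induction on $d=d(\gamma)$ that, as
left modules,

(a) $A/P_C$ satisfies $\CM(d-1)$ for every non-empty $C\subseteq C(\gamma)$;

(b) $A/P_\gamma$ satisfies $\CM(d)$.

\noindent
If $d=0$, then (a) is vacuous and $A/P_\gamma=\Bbbk$. Let $d>0$.

For (a), we use a second induction on $|C|$. When $C=\{\delta\}$, the
statement is (b) for $\delta$. Otherwise, choose $\delta\in C$ and put
$D=C\setminus\{\delta\}$. By Lemma \ref{ideals}(i), there is an exact sequence
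\[
0\longrightarrow A/P_C\longrightarrow A/P_D\oplus A/P_\delta
\longrightarrow A/P_{D\vee\delta}\longrightarrow0 .
\]
The middle term satisfies $\CM(d-1)$. Since $D\vee\delta\subseteq C(\delta)$,
the right hand term satisfies $\CM(d-2)$, by (a) for $\delta$. The long exact
sequence now gives (a).

For (b), take $B$ and $x$ as in Lemma \ref{ideals}(iii). Then
$B/xB=A/P_{C(\gamma)}$ satisfies $\CM(d-1)$ by (a), and Lemma \ref{section}
applies to $B$.

All the ideals used are two-sided, so the same proof works for right modules,
with the same integer $d$. \qed

\section{Quantum matrices and quantum grassmannians are stratified.}

\subsection{Quantum minors.}\label{minors}

The algebra $R=\OM$ is generated by the entries of an $m\times n$ matrix
$X=(X_{ij})$, each of degree one. List these entries row by row, from left to
right. The defining relations are $uv=qvu$ whenever $u$ precedes $v$ in the
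same row or column, together with
\begin{equation}\label{rel}
cb=bc,\qquad da=ad-(q-q^{-1})bc
\end{equation}
for each $2\times2$ submatrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $X$.

Let $\Delta$ be the set of pairs $\alpha=(I,J)$ with
$I=\{i_1<\dots<i_t\}\subseteq\{1,\dots,m\}$ and
$J=\{j_1<\dots<j_t\}\subseteq\{1,\dots,n\}$, where $0\le t\le m$. We call $t$
the {\em size} of $\alpha$. The corresponding quantum minor is
\[
[\alpha]=[I|J]=\sum_{\sigma\in{\mathfrak S}_t}(-q)^{\ell(\sigma)}
X_{i_1,j_{\sigma(1)}}\cdots X_{i_t,j_{\sigma(t)}},
\]
where $\ell(\sigma)$ is the number of inversions of $\sigma$. Put
$i_s=j_s=\infty$ for $t<s\le m$, and order $\Delta$ by comparing the vectors
$(i_1,\dots,i_m,j_1,\dots,j_m)$ coordinate by coordinate. This is the usual
order on minors. The set of these vectors is closed under coordinatewise
minimum and maximum, so $\Delta$ is a distributive lattice. Its greatest
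element $\top$ is the empty pair. The pairs of size $m$, together with $\top$,
form a sublattice $\Pi$.

The quantum grassmannian $G=\OG$ is the subalgebra of $R$ generated by the
minors of size $m$, graded so that these have degree one. For $\gamma$ of size
$m$, the quantum Schubert variety $\OG_\gamma$ is the factor of $G$ by the
ideal generated by the $[\alpha]$ with $\alpha\in\Pi$ and
$\alpha\not\ge\gamma$.

Let $T={\mathcal O}_q(M_{m,m}(\Bbbk))\otimes\OM$, and write $Y=(Y_{is})$ and
$Z=(Z_{sj})$ for the matrices of generators of the two factors. We take three
classical facts for granted.

\medskip\noindent
{\bf (F1)} The {\em ordered monomials}, that is, the products of generators
taken in the order of the list, form a basis of $R$ [PW; Chapter 3].

\medskip\noindent
{\bf (F2)} There is an algebra homomorphism $\phi:R\to T$ with
$\phi(X_{ij})=\sum_{s=1}^mY_{is}Z_{sj}$, and
\[
\phi([I|J])=\sum_{K\subseteq\{1,\dots,m\},\ |K|=|I|}[I|K]\otimes[K|J].
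\]
For square matrices, this is the comultiplication and its effect on minors;
see [NYM; (1.9)]. These are identities over ${\mathbb Z}[q^{\pm1}]$, so they
hold for all $\Bbbk$ and $q$. The rectangular case follows on setting the
superfluous rows and columns equal to zero.

\medskip\noindent
{\bf (F3)} The $m\times n$ matrices over ${\mathbb N}$ whose entries add up to
$p$ are in bijection with the pairs of semistandard tableaux of a common shape
with $p$ boxes, the entries being at most $m$ in the first tableau and at most
$n$ in the second [Kn].

\subsection{Leading terms.}

List the generators of $T$ by reading $Y$ row by row and then $Z$ row by row.
By (F1), the ordered monomials form a basis of $T$. The {\em exponent} of a
word in these generators is the vector which counts the occurrences of each
one. We order exponents lexicographically: $u>v$ if the first non-zero entry
of $u-v$ is positive. This is a well-ordering compatible with addition. For
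$0\neq f\in T$, let $\lead(f)$ be the greatest exponent of an ordered monomial
occurring in $f$.

For $\gamma\in\Delta$ with coordinates $i'_s,j'_s$, let $N_\gamma$ be the ideal
of $T$ generated by
\[
V_\gamma=\{Y_{is} \mid i<i'_s\}\cup\{Z_{sj} \mid j<j'_s\}.
\]

\begin{sublemma}\label{rewrite} --
(i) For non-zero $f,g\in T$, we have $fg\neq0$ and
$\lead(fg)=\lead(f)+\lead(g)$.\\
(ii) The ideal $N_\gamma$ is spanned by the ordered monomials which involve an
element of $V_\gamma$.
\end{sublemma}

\proof Suppose that two adjacent letters of a word are out of order. The
relations interchange them, at the cost of a power of $q$ and, if the letters
are $da$ as in (\ref{rel}), of a multiple of a second word in which $bc$
replaces $da$. The first new word has the same exponent and fewer inversions.
The second has a smaller exponent, because $a$ precedes $b$, $c$ and $d$. So
this rewriting terminates. It expresses a word of exponent $u$ as a power of
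$q$ times the ordered monomial of exponent $u$, plus terms of smaller
exponent. This proves (i).

For (ii), it is enough to see that if a word involves an element of
$V_\gamma$, then so do both new words. Suppose that $a$ or $d$ is in
$V_\gamma$. The sequences $(i'_s)$ and $(j'_s)$ are non-decreasing, so
$V_\gamma$ is stable under moving up or right in $Y$, and under moving down or
left in $Z$. Hence $b\in V_\gamma$ for a submatrix of $Y$, and $c\in V_\gamma$
for a submatrix of $Z$. \qed

\begin{sublemma}\label{minor} --
Let $\alpha\in\Delta$ have size $t$ and coordinates $i_s,j_s$.\\
(i) $\lead(\phi([\alpha]))$ is the exponent of
$Y_{i_1,1}\cdots Y_{i_t,t}\,Z_{1,j_1}\cdots Z_{t,j_t}$.\\
(ii) If $\alpha\ge\gamma$, this monomial involves no element of $V_\gamma$. If
$\alpha\not\ge\gamma$, then $\phi([\alpha])\in N_\gamma$.
\end{sublemma}

\proof By (F2), $\phi([\alpha])$ is the sum of the terms
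\[
(-q)^{\ell(\sigma)+\ell(\tau)}\,
Y_{i_1,k_{\sigma(1)}}\cdots Y_{i_t,k_{\sigma(t)}}\,
Z_{k_1,j_{\tau(1)}}\cdots Z_{k_t,j_{\tau(t)}},
\]
over all $1\le k_1<\dots<k_t\le m$ and $\sigma,\tau\in{\mathfrak S}_t$. These
monomials are ordered and distinct. The greatest is found by taking, in each
row in turn, the leftmost column still available. This gives $k_s=s$ and
$\sigma=\tau={\rm id}$, which proves (i).

The first part of (ii) is immediate from the definition of $V_\gamma$. If
$\alpha\not\ge\gamma$, there is an $s\le t$ with $i_s<i'_s$ or $j_s<j'_s$.
Consider any term of the sum. In the first case, its letters in rows
$i_1,\dots,i_s$ of $Y$ lie in $s$ different columns. So one of them is a
$Y_{ik}$ with $k\ge s$. Then $i\le i_s<i'_s\le i'_k$, that is,
$Y_{ik}\in V_\gamma$. In the second case, the same argument applies to its
letters in columns $j_1,\dots,j_s$ of $Z$, which lie in $s$ different rows.
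\qed

\subsection{Standard bases and the ideals $P_\gamma$.}

For $f\in R$ with $\phi(f)\neq0$, write $e(f)=\lead(\phi(f))$. Thus
$e(fg)=e(f)+e(g)$.

\begin{subproposition}\label{basis} --
(i) The standard monomials on $\Delta$ form a basis of $R$. If $0\neq f\in R$,
then $\phi(f)\neq0$, and $e(f)=e(\mu)$ for some standard monomial $\mu$
occurring in $f$.\\
(ii) The standard monomials on $\Pi$ form a basis of $G$.
\end{subproposition}

\proof (i) Let $\mu=[I_1|J_1]\cdots[I_r|J_r]$ be standard. Write
$I_1,\dots,I_r$ as the columns of one tableau and $J_1,\dots,J_r$ as the
columns of another. This identifies the sequences which index the standard
monomials of degree $p$ with the pairs of tableaux in (F3). By Lemma
\ref{minor}(i), the entry of $e(\mu)$ at $Y_{is}$ is the number of times that
$i$ occurs in row $s$ of the first tableau. Its entry at $Z_{sj}$ is the
number of times that $j$ occurs in row $s$ of the second. Rows are
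non-decreasing, so $e(\mu)$ determines both tableaux.

The exponents $e(\mu)$ are therefore distinct, and leading terms cannot cancel
in a non-trivial linear combination of the $\phi(\mu)$. In particular, the
standard monomials are linearly independent. By (F1) and (F3), there are
$\dim R_p$ of them in degree $p$. This proves (i).

(ii) Each term of the image under $\phi$ of a minor of size $m$ has one letter
from each row of $Z$, and the relations preserve the number of letters from
each row. So, for $0\neq f\in G$, the exponent $e(f)$ has as many letters from
row $1$ of $Z$ as from row $m$. For a standard monomial $\mu$, these two
numbers count all its factors and its factors of size $m$, respectively. By
(i), some standard monomial on $\Pi$ therefore occurs in $f$. Consequently, if
we subtract from an element of $G$ all those of its terms which are standard
monomials on $\Pi$, the remainder, which lies in $G$, is zero. \qed

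\begin{subtheorem}\label{examples} --
The algebras $R$ and $G$ are noetherian, and are stratified by $\Delta$ and
$\Pi$ respectively.
\end{subtheorem}

\proof Let $(A,L)$ be $(R,\Delta)$ or $(G,\Pi)$. Condition (1) of Definition
\ref{strat} is Proposition \ref{basis}.

Let $\gamma\in L$ and consider the ideal $Q=A\cap\phi^{-1}(N_\gamma)$ of $A$.
It contains $P_\gamma$, by Lemma \ref{minor}(ii). We have $A=P_\gamma\oplus U$,
where $U$ is the span of the standard monomials all of whose factors are
$\ge\gamma$. Let $f,g$ be non-zero elements of $U$. By Proposition
\ref{basis}(i) and Lemma \ref{minor}(ii), the exponents $e(f)$ and $e(g)$
involve no element of $V_\gamma$. Neither, then, does $e(fg)$. By Lemma
\ref{rewrite}(ii), we get $f\notin Q$ and $fg\notin Q$. Hence $Q=P_\gamma$ and
$A/P_\gamma$ is a domain. This is condition (2).

Finally, the monoid $S=e(A\setminus\{0\})$ is generated by the finitely many
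$e([\alpha])$, $\alpha\in L$. If $M$ is a non-zero left ideal, then
$e(M\setminus\{0\})$ is stable under addition of $S$. By Dickson's lemma, it
is the union of the sets $e(f_i)+S$ for finitely many $f_i\in M$. For
$0\neq f\in M$, we can thus cancel the leading term of $\phi(f)$ by
subtracting from $f$ a left multiple of some $f_i$. As exponents are
well-ordered, the $f_i$ generate $M$. Right ideals are treated in the same
way. \qed

\begin{subremark} -- \rm
Although they are not needed below, the relations of [LR(1)] now follow
quickly. For $\alpha,\beta\in L$, there are $k\in{\mathbb Z}$ and
$c_{\lambda\nu}\in\Bbbk$ with
\begin{equation}\label{asl}
[\alpha][\beta]=q^k[\alpha\wedge\beta][\alpha\vee\beta]
+\sum_{\lambda<\alpha\wedge\beta,\ \lambda\le\nu\le\top}
c_{\lambda\nu}[\lambda][\nu].
\end{equation}
Indeed, expand $[\alpha][\beta]$ in standard monomials, and subtract the terms
with at most two factors. The remainder $f$ is zero by Proposition
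\ref{basis}(i), because no term of $\phi(f)$ has more than two letters from
row $1$ of $Z$. If $[\lambda][\nu]$ occurs in the expansion, then
$[\alpha][\beta]\notin P_\lambda$, so $\lambda\le\alpha\wedge\beta$. In case
of equality, $\nu=\alpha\vee\beta$, since the relations of $R$ preserve the
multisets of row and column indices. Lastly, the images under $\phi$ of
$[\alpha][\beta]$ and $[\alpha\wedge\beta][\alpha\vee\beta]$ have the same
leading term up to a power of $q$, which gives the first coefficient.

For incomparable $\alpha,\beta$, formula (\ref{asl}) is a straightening
relation. Comparing it with the formula for $[\beta][\alpha]$ gives the
commutation relation for any $\alpha,\beta$. So $G$ and $R$ are quantum graded
algebras with a straightening law [LR(1); Theorems 3.4.5 and 3.5.3].
\end{subremark}

\section{The AS-Cohen-Macaulay and AS-Gorenstein properties.}

We can now collect the results. The field $\Bbbk$, the parameter
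$q\in\Bbbk^\ast$ and the integers $1\le m\le n$ remain arbitrary.

\begin{theorem}\label{det} --
Each quantum determinantal ring $\OM/{\mathcal I}_t$, $1\le t\le m$, is
AS-Cohen-Macaulay.
\end{theorem}

\proof Let $\gamma=(\{1,\dots,t-1\},\{1,\dots,t-1\})\in\Delta$. Then
$\alpha\not\ge\gamma$ exactly when $\alpha$ has size at least $t$. All such
minors lie in ${\mathcal I}_t$, by repeated expansion along the first row
(group the terms of the defining sum according to $\sigma(1)$). So
${\mathcal I}_t=P_\gamma$, and Theorems \ref{examples} and \ref{criterion}
apply. \qed

\begin{theorem}\label{grass} --
The quantum grassmannian $\OG$ and all its quantum Schubert varieties
$\OG_\gamma$ are AS-Cohen-Macaulay.
\end{theorem}

\proof We have $\OG_\gamma=G/P_\gamma$, and this is $G$ itself when $\gamma$ is
the least element of $\Pi$. Apply Theorems \ref{examples} and \ref{criterion}.
\qed

A noetherian connected graded algebra $B$ is {\em AS-Gorenstein} if it has the
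same finite injective dimension $d$ on both sides and, on both sides,
$\Ext^i_B(\Bbbk,B)$ is zero for $i\neq d$ and is the same shift of $\Bbbk$ for
$i=d$. For commutative $B$, this is the usual Gorenstein property. As in
[LR(1)], we use the following two published results.

\medskip\noindent
{\bf (G1)} Let $B$ be a noetherian connected graded AS-Cohen-Macaulay domain
with enough normal elements. Then $B$ is AS-Gorenstein if and only if its
Hilbert series satisfies $H_B(z^{-1})=\pm z^aH_B(z)$, as a rational function,
for some $a\in{\mathbb Z}$ [JZ; Theorem 6.2].

\medskip\noindent
{\bf (G2)} Over any field, the commutative ring
${\mathcal O}_1(G_{m,n}(\Bbbk))$ is Gorenstein, and
${\mathcal O}_1(M_{m,n}(\Bbbk))/{\mathcal I}_t$ is Gorenstein precisely when
$t=1$ or $m=n$ [BV; Corollaries 8.13 and 8.9].

\begin{theorem} --
The algebra $\OG$ is AS-Gorenstein. For $1\le t\le m$, the algebra
$\OM/{\mathcal I}_t$ is AS-Gorenstein precisely when $t=1$ or $m=n$.
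\end{theorem}

\proof Each of these algebras has the form $A/P_\gamma$ with $A$ stratified.
By Theorem \ref{criterion} and Lemma \ref{ideals}(iv), it satisfies the
hypotheses of (G1) for every $q$, including $q=1$. The standard monomials with
head $\ge\gamma$ give a basis of it, so its Hilbert series does not depend on
$q$. By (G1), neither does the AS-Gorenstein property, and (G2) settles the
case $q=1$. \qed

\section*{References.}

\begin{description}
\setlength{\itemsep}{0pt}

\item[{[AZ]}] M. Artin and J.J. Zhang. {\em Noncommutative projective
schemes}. Adv. Math. {\bf 109} (1994), 228--287.

\item[{[BRW]}] W. Bruns, T. R\"omer and A. Wiebe. {\em Initial algebras of
determinantal rings, Cohen-Macaulay and Ulrich ideals}. Michigan Math. J.
{\bf 53} (2005), 71--81.

\item[{[BV]}] W. Bruns and U. Vetter. Determinantal rings. Lecture Notes in
Mathematics, 1327. Springer-Verlag, Berlin, 1988.

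\item[{[DEP]}] C. De Concini, D. Eisenbud and C. Procesi. Hodge algebras.
Ast\'erisque {\bf 91}, 1982.

\item[{[GL(1)]}] K.R. Goodearl and T.H. Lenagan. {\em Quantum determinantal
ideals}. Duke Math. J. {\bf 103} (2000), 165--190.

\item[{[GL(2)]}] K.R. Goodearl and T.H. Lenagan. {\em Prime ideals invariant
under winding automorphisms in quantum matrices}. Internat. J. Math. {\bf 13}
(2002), 497--532.

\item[{[GL(3)]}] K.R. Goodearl and T.H. Lenagan. {\em Winding-invariant prime
ideals in quantum $3\times3$ matrices}. J. Algebra {\bf 260} (2003), 657--687.

\item[{[HZ]}] R.Q. Huang and J.J. Zhang. {\em Standard basis theorem for
quantum linear groups}. Adv. Math. {\bf 102} (1993), 202--229.

\item[{[JZ]}] P. J\o rgensen and J.J. Zhang. {\em Gourmet's guide to
Gorensteinness}. Adv. Math. {\bf 151} (2000), 313--345.

\item[{[KLR]}] A.C. Kelly, T.H. Lenagan and L. Rigal. {\em Ring theoretic
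properties of quantum grassmannians}. J. Algebra Appl. {\bf 3} (2004), 9--30.

\item[{[Kn]}] D.E. Knuth. {\em Permutations, matrices, and generalized Young
tableaux}. Pacific J. Math. {\bf 34} (1970), 709--727.

\item[{[Ko]}] S. Kolb. {\em The AS-Cohen-Macaulay property for quantum flag
manifolds of minuscule weight}. arXiv:0707.1389.

\item[{[LR(1)]}] T.H. Lenagan and L. Rigal. {\em Quantum graded algebras with a
straightening law and the AS-Cohen-Macaulay property for quantum determinantal
rings and quantum grassmannians}. J. Algebra {\bf 301} (2006), 670--702.
Numbering as in arXiv:math/0403021.

\item[{[LR(2)]}] T.H. Lenagan and L. Rigal. {\em Quantum analogues of Schubert
varieties in the grassmannian}. Glasgow Math. J. {\bf 50} (2008), 55--70.

\item[{[NYM]}] M. Noumi, H. Yamada and K. Mimachi. {\em Finite-dimensional
representations of the quantum group $GL_q(n;{\mathbb C})$ and the zonal
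spherical functions on $U_q(n-1)\backslash U_q(n)$}. Japan. J. Math. {\bf 19}
(1993), 31--80.

\item[{[PW]}] B. Parshall and J.-P. Wang. {\em Quantum linear groups}. Mem.
Amer. Math. Soc. {\bf 89} (1991), no. 439.

\item[{[RZ(1)]}] L. Rigal and P. Zadunaisky. {\em Quantum analogues of
Richardson varieties in the grassmannian and their toric degeneration}.
arXiv:1107.1396.

\item[{[RZ(2)]}] L. Rigal and P. Zadunaisky. {\em Quantum toric degeneration of
quantum flag and Schubert varieties}. arXiv:1902.07675.

\item[{[SP]}] C. St-Pierre. {\em A noncommutative Hochster-Roberts theorem}.
arXiv:2612.13948.

\item[{[St]}] R.P. Stanley. Enumerative combinatorics, Vol. 1. Second edition.
Cambridge University Press, Cambridge, 2012.

\item[{[Sw]}] R.G. Swan. {\em On the straightening law for minors of a matrix}.
arXiv:1605.06696.

\end{description}

\end{document}
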